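\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\CP}{\mathbf{C}P}
\newcommand{\wt}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Rational ellipticity of double disk bundles]{A short proof of rational ellipticity for low-dimensional double disk bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
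DeVito, Galaz-Garc\'ia and Kerin determined, in terms of the second Betti number, which closed, simply connected double disk bundles of dimension at most seven are rationally elliptic. This article gives a short proof of their theorem, based on Poincar\'e duality in the universal covers of the two base manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{double disk-bundle decomposition} of a closed manifold $M$ is a presentation $M = DB_- \cup_L DB_+$, where $DB_\pm$ are disk bundles over closed manifolds $B_\pm$ which meet along their common boundary $L$. The two hemispheres of a sphere give the first example, and pulling back along a fiber bundle produces many more.

Such decompositions are carried by simply connected cohomogeneity-one manifolds and by spheres containing a Dupin hypersurface, and their rational homotopy theory was developed for this reason by Grove and Halperin \cite{GH}. They also occur on many manifolds of non-negative curvature, though not, as was recently shown, on all simply connected ones \cite{Ge+, Sh}. Since Bott's conjecture predicts that closed, simply connected manifolds of non-negative curvature are \emph{rationally elliptic}, meaning that $\pi_*(M) \otimes \Q$ is finite dimensional, one would like to know when a decomposition alone forces this property. In dimension four it always does, by the classification of Ge and Radeschi \cite{GR}. The answer up to dimension seven is the main theorem of DeVito, Galaz-Garc\'ia and Kerin \cite[Theorem A]{DGK}.

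\begin{main}[\cite{DGK}]
\label{T:main}
Suppose that a smooth, closed, simply connected manifold $M$ of dimension $n \leq 7$ has a double disk-bundle decomposition. If $n \leq 5$, then $M$ is rationally elliptic. If $n = 6$, it is rationally elliptic precisely when $b_2(M) \leq 3$, and if $n = 7$, precisely when $b_2(M) \leq 2$.
\end{main}

The products of $\sph^2$ and $\sph^3$ with $\#^m \CP^2$, $m \geq 3$, show that the bounds on $b_2(M)$ can fail. For a recent application of the theorem to positively curved $6$-manifolds, see \cite{GL}.

The proof in \cite{DGK} treats dimensions six and seven separately, running through the Grove--Halperin list of possible homotopy fibers of $L \to M$. It uses several Serre spectral sequences, a theorem on connecting homomorphisms proved with Lusternik--Schnirelmann category, Miller's formality theorem, and classification results for manifolds of dimensions three to six. The purpose of this article is to prove Theorem~\ref{T:main} without any of these. Of \cite{GH}, only the qualitative fact that ellipticity passes between $M$ and $B_\pm$ is needed. The diffeomorphism classifications also contained in \cite{DGK} are not considered here.

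The starting point is that both bounds in Theorem~\ref{T:main} read $n + b_2(M) \leq 9$. The universal cover $\wt B$ of a base $B \in \{B_\pm\}$ satisfies rational Poincar\'e duality in some dimension $d \leq n-2 \leq 5$, and it is rationally elliptic as soon as
\begin{equation}
\label{E:small}
d + b_2(\wt B) \leq 6 .
\end{equation}
This is automatic when $d \leq 3$. Three short arguments do the rest.
\begin{itemize}
\item If $B$ is non-orientable of codimension two, a deck transformation moves the top class of $\wt B$ while fixing $H^3(\wt B)$ and a hyperplane in $H^2(\wt B)$. Duality then forces \eqref{E:small}.
\item If both bases are orientable of codimension two, then $d + b_2(\wt B) = n + b_2(M) - 3$ for one of them.
\item If $n = 7$, $b_2(M) \leq 2$ and a base has codimension three, the failure of \eqref{E:small} would produce an isotropic plane for a non-degenerate form of rank three.
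\end{itemize}

The plan of passing to a low-dimensional cover, and of using duality when that cover is non-compact, is taken from \cite{DGK}. So is the count in the second item; see Lemma 6.1 and the proof of Theorem 7.3 there. In that paper it depends on the theorem on connecting homomorphisms \cite[Theorem 4.11]{DGK}, which extends \cite[Lemma 6.3]{GH}. Here it comes from differentiating a nilpotent cohomology class, a classical device found, for instance, in work of Gottlieb \cite{Go}. The first and third arguments replace Theorems 6.2, 7.1 and 7.4--7.6 of \cite{DGK} in the proof of Theorem~\ref{T:main}. No result of \cite{DGK} is assumed.

\textbf{Organization:}
Section~\ref{S:prelim} fixes notation and states the results quoted from the literature. Section~\ref{S:top} studies the covers $\wt B_\pm$ and settles the case in which both bases have codimension two. Theorem~\ref{T:main} is then deduced in Section~\ref{S:six} for $n \leq 6$ and in Section~\ref{S:seven} for $n = 7$.

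\section{Preliminaries}
\label{S:prelim}

\subsection{Terminology and notation}

Manifolds and bundles are smooth, but disk bundles need not be linear. Homology and cohomology have rational coefficients unless others are named. The fiber of $DB_\pm \to B_\pm$ is written $D^{\ell_\pm + 1}$, so that there are sphere bundles
\[
\sph^{\ell_\pm} \longrightarrow L \xrightarrow{\ p_\pm\ } B_\pm .
\]
Following \cite{DGK}, the manifolds $B_\pm$ are called the \emph{singular leaves}. They have codimension $\ell_\pm + 1$. When $M$ is orientable, the bundle $p_\pm$ is orientable exactly when the manifold $B_\pm$ is.

A simply connected space $X$ is a \emph{rational Poincar\'e space of formal dimension $d$} if $H^*(X)$ is finite dimensional, $H^d(X) \cong \Q$, and the cup product $H^j(X) \times H^{d-j}(X) \to H^d(X)$ is non-degenerate for every integer $j$. Non-compact examples are supplied by the following theorem.

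\begin{theorem}[{Milnor \cite[\S 4]{Mi}}]
\label{T:Milnor}
Let $X$ be a connected, infinite cyclic cover of a closed, orientable $m$-manifold. If $H_*(X)$ is finite dimensional, then $H^{m-1}(X) \cong \Q$ and the cup product $H^j(X) \times H^{m-1-j}(X) \to H^{m-1}(X)$ is non-degenerate for all $j$.
\end{theorem}

A connected space is \emph{nilpotent} if its fundamental group is nilpotent and acts nilpotently (for example, trivially) on the higher homotopy groups. For such a space, the integral homology groups are all finitely generated if and only if the homotopy groups are \cite[Theorem 4.5.2]{MP}.

\subsection{Rational homotopy theory}

The next theorem holds in every dimension and involves no condition on Betti numbers.

\begin{theorem}[{Grove--Halperin \cite[Corollary 6.1]{GH}}]
\label{T:GH}
Let $M = DB_- \cup_L DB_+$ be closed and simply connected, with $B_\pm$ connected and $\ell_\pm \geq 1$. Then $M$ is rationally elliptic if and only if $\bigoplus_{j \geq 2} \pi_j(L) \otimes \Q$ is finite dimensional.
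\end{theorem}

As spheres are rationally elliptic, $L$ may be replaced in this condition by either singular leaf, or by its universal cover. The two lemmas below are well known. The first is the necessity of the bounds in Theorem~\ref{T:main}.

\begin{lemma}
\label{L:necessary}
A closed, simply connected, rationally elliptic manifold $M$ of dimension $n \in \{6,7\}$ satisfies $n + b_2(M) \leq 9$.
\end{lemma}

\begin{proof}
Let $e_1, \dots, e_q$ be the even degrees and $o_1, \dots, o_r$ the odd degrees in a homogeneous basis of $\pi_*(M) \otimes \Q$. Ellipticity implies \cite[\S 32]{FHT} that
\[
r \geq q, \qquad \sum e_i \leq n, \qquad \sum o_i - \sum (e_i - 1) = n .
\]
Exactly $b_2(M)$ of the $e_i$ equal $2$, so $b_2(M) \leq 3$. If $n = 7$ and $b_2(M) = 3$, then $q = 3$ and $\sum o_i = 10$. But $10$ is not a sum of three or more odd integers $\geq 3$.
\end{proof}

\begin{lemma}
\label{L:small}
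Let $X$ be a rational Poincar\'e space of formal dimension $d \leq 5$. If $d + b_2(X) \leq 6$, and in particular if $d \leq 3$, then $X$ is rationally elliptic.
\end{lemma}

\begin{proof}
By duality, $H^*(X)$ is the cohomology ring of a point, a sphere, $\CP^2$ or $\sph^2 \times \sph^3$, unless $d = 4$ and $b_2(X) = 2$. In that case, diagonalizing the cup product gives $H^*(X) = \Q[x,y]/(xy,\, x^2 - cy^2)$ with $c \neq 0$. Each of these rings is the quotient of a finitely generated free graded-commutative algebra $\Lambda W$ by a regular sequence $f_1, \dots, f_k$ of decomposable polynomials in the even generators. The Koszul complex $\Lambda W \otimes \Lambda(v_1, \dots, v_k)$, with differential $v_i \mapsto f_i$, therefore has cohomology $H^*(X)$. Map it to the rational polynomial forms on $X$ by sending a basis of $W$ to representing cocycles and $v_i$ to a primitive of the image of $f_i$. This map is a quasi-isomorphism, so the minimal model of $X$ is finitely generated.
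\end{proof}

\section{Topology of double disk bundles}
\label{S:top}

From now on, $M$ is a closed, simply connected $n$-manifold with a double disk-bundle decomposition. The following normalization is that of \cite[Propositions 4.1 and 4.2]{DGK}.

\begin{lemma}
\label{L:connected}
The decomposition can be chosen with $B_\pm$ connected and $\ell_\pm \geq 1$.
\end{lemma}

\begin{proof}
Consider the components of $DB_-$ and $DB_+$. Closed hypersurfaces in $M$ are two-sided, so a component with one-dimensional fiber is a cylinder $B \times [-1,1]$. All other components have connected boundary. The components thus form a chain, which cannot close up because $M$ does not fiber over a circle. Its two ends have fibers of dimension at least two, and the cylinders between them can be absorbed into one end as a collar.
\end{proof}

Fix such a decomposition. Let $K_\pm$ be the image of $\pi_1(\sph^{\ell_\pm})$ in $\pi_1(L)$. This is a cyclic normal subgroup, trivial if $\ell_\pm \geq 2$, and $\pi_1(B_\pm) = \pi_1(L)/K_\pm$. Parts (a) and (b) of the next lemma go back to \cite{GH}, while (c) is a variant of \cite[Proposition 4.9]{DGK}.

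\begin{lemma}
\label{L:cover}
The decomposition has the following properties.
\begin{enumerate}[\rm (a)]
\item The group $\pi_1(B_\pm)$ is a quotient of $K_\mp$. Hence it is cyclic, and it is trivial if $\ell_\mp \geq 2$.
\item The group $\pi_1(L)$ is nilpotent and acts trivially on $\pi_j(L)$ for all $j \geq 2$.
\item The universal cover $\wt B_\pm$ is a rational Poincar\'e space of formal dimension
\[
d_\pm = \dim B_\pm - b_1(B_\pm) = n - 1 - \ell_\pm - b_1(B_\pm).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Van Kampen's theorem gives $\pi_1(L) = K_- K_+$, which implies (a).

The subgroup $K_- \cap K_+$ commutes with both $K_-$ and $K_+$, so it is central, and it contains $[K_-, K_+]$. Hence $\pi_1(L)$ is nilpotent. If $K_\pm$ is non-trivial, then $p_\pm$ is a circle bundle and $\pi_j(L) \to \pi_j(B_\pm)$ is injective for $j \geq 2$. This map is equivariant and $K_\pm$ dies in $\pi_1(B_\pm)$, so $K_\pm$ acts trivially on $\pi_j(L)$. This proves (b).

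Let $B$ be a singular leaf. If $\pi_1(B)$ is finite, then $\wt B$ is a closed, simply connected manifold and (c) is clear. Otherwise $\pi_1(B) \cong \Z$. By (b), the compact manifold $L$ is nilpotent, so its homotopy groups are finitely generated. The homotopy sequence of $L \to B$ shows that the same is true of $\wt B$, and therefore the manifold $\wt B$ has finite-dimensional homology. Theorem~\ref{T:Milnor}, applied to $B$ or to its orientation double cover, now gives (c).
\end{proof}

For a singular leaf $B$, write $d$ for the formal dimension of $\wt B$ and $g$ for a generator of its deck group. Theorem~\ref{T:GH} and Lemma~\ref{L:small} combine to give the criterion used in all that follows.

\begin{corollary}
\label{C:criterion}
Suppose that $n \leq 7$. If some singular leaf satisfies $d + b_2(\wt B) \leq 6$, and in particular if $d \leq 3$, then $M$ is rationally elliptic. \qed
\end{corollary}

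\begin{lemma}
\label{L:deck}
If $g$ acts trivially on $H_2(\wt B)$, then $b_2(\wt B) = b_2(B)$. If $g$ acts trivially on $H_d(\wt B)$, then $B$ is orientable.
\end{lemma}

\begin{proof}
When $\pi_1(B)$ is finite, $H_*(B)$ is the $g$-invariant part of $H_*(\wt B)$ and $\dim B = d$. When it is infinite, $\dim B = d+1$ and there is the Wang sequence
\[
H_j(\wt B) \xrightarrow{\,g-1\,} H_j(\wt B) \longrightarrow H_j(B) \longrightarrow H_{j-1}(\wt B) \xrightarrow{\,g-1\,} H_{j-1}(\wt B) .
\]
Take $j = 2$ for the first claim and $j = d+1$ for the second.
\end{proof}

Non-orientable leaves of codimension two can now be dealt with, whatever the other leaf and the Betti numbers of $M$ may be.

\begin{proposition}
\label{P:nonorientable}
Let $B$ be a non-orientable singular leaf of codimension two with $d \leq 5$. Then $d + b_2(\wt B) \leq 6$.
\end{proposition}

\begin{proof}
Only $d = 4$ and $d = 5$ need attention. The circle bundle $L \to B$ identifies $\pi_3(L)$ with $\pi_3(B)$, and $\pi_2(L)$ with a subgroup of $\pi_2(B)$ having cyclic quotient. Since $g$ lifts to $\pi_1(L)$, it acts trivially on both by Lemma~\ref{L:cover}(b). The Hurewicz map of the simply connected space $\wt B$ is bijective in degree two and surjective in degree three. Consequently, $g - 1$ vanishes on $H_3(\wt B)$ and has rank at most one on $H_2(\wt B)$. Dually, $g$ fixes $H^3(\wt B)$ pointwise, and its fixed subspace $V \subseteq H^2(\wt B)$ has $\dim V \geq b_2(\wt B) - 1$.

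By Lemma~\ref{L:deck}, $g$ fixes no non-zero element of the line $H^d(\wt B)$. Fixed classes of complementary degrees therefore have product zero. If $d = 4$, then $V$ is isotropic, so $2(b_2(\wt B) - 1) \leq b_2(\wt B)$ and $b_2(\wt B) \leq 2$. If $d = 5$, then $V$ annihilates $H^3(\wt B)$, so $V = 0$ and $b_2(\wt B) \leq 1$.
\end{proof}

Suppose next that both singular leaves are orientable, and let $q_\pm \colon H^j(L) \to H^{j - \ell_\pm}(B_\pm)$ be integration along the fibers of $p_\pm$. Excision and the Thom isomorphism identify $H^{j+1}(M, DB_\pm)$ with $H^{j - \ell_\mp}(B_\mp)$. The cohomology sequences of the pairs $(M, DB_\pm)$ thus become
\begin{equation}
\label{E:LES}
\cdots \to H^j(M) \to H^j(B_\pm) \xrightarrow{\ \delta_\pm\ } H^{j - \ell_\mp}(B_\mp) \to H^{j+1}(M) \to \cdots,
\qquad \delta_\pm = q_\mp \, p_\pm^* .
\end{equation}
These standard sequences are also basic to \cite{Ge+, Sh}, and the composite of the two connecting maps is studied in \cite{Ge+}.

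\begin{proposition}
\label{P:orientable}
Suppose that both singular leaves are orientable and of codimension two. Then one of them satisfies $d + b_2(\wt B) = n + b_2(M) - 3$.
\end{proposition}

\begin{proof}
The first step is to show that $\delta_-$ vanishes on $H^2(B_-)$, for which real coefficients may be used. Oriented circle bundles are principal \cite[Proposition 6.15]{Mo}, so $L$ carries two circle actions. On invariant forms, the operator $\theta_\pm = p_\pm^* \, q_\pm$ is contraction with the generating vector field of the corresponding action. Hence $\theta_\pm$ is a derivation of $H^*(L)$ of degree $-1$, and $\theta_\pm \, p_\pm^* = 0$.

Given $x \in H^2(B_-)$, put $u = p_-^* x$ and let $c$ be the scalar $\delta_+ \delta_- x \in H^0(B_-)$. Then $\theta_- u = 0$ and $\theta_- \theta_+ u = c$, so that
\[
\theta_- \theta_+ (u^k) = \theta_-\big(k \, u^{k-1} \, \theta_+ u\big) = k \, c \, u^{k-1} \qquad (k \geq 1).
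\]
Choosing the least $k \geq 1$ with $u^k = 0$ gives $c = 0$. Since $H^1(M) = 0$, the map $\delta_+$ is injective on $H^1(B_+)$, and so $\delta_- x = 0$.

Thus \eqref{E:LES} contains the exact sequence
\[
0 \to H^1(B_-) \to H^0(B_+) \to H^2(M) \to H^2(B_-) \to 0 .
\]
By symmetry, each singular leaf has $b_2(B) = b_2(M) - 1 + b_1(B)$. As $d = n - 2 - b_1(B)$, this says that $d + b_2(B) = n + b_2(M) - 3$.

By Lemma~\ref{L:deck}, it remains to find a leaf for which $g$ acts trivially on $H_2(\wt B) = \pi_2(B) \otimes \Q$. If $K_-$ is infinite, then $\pi_1(\sph^1)$ injects into $\pi_1(L)$ and $\pi_2(B_-) \cong \pi_2(L)$, so $B_-$ will do by Lemma~\ref{L:cover}(b). If $K_-$ is finite, take $B = B_+$, whose fundamental group is then finite. The subgroup $\pi_2(L) \subseteq \pi_2(B)$ is the kernel of evaluation of the Euler class, which is a $g$-invariant homomorphism. Hence $g - 1$ maps $\pi_2(B)$ into $\pi_2(L)$, and $(g-1)^2 = 0$ by Lemma~\ref{L:cover}(b). A unipotent automorphism of finite order of a rational vector space is the identity.
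\end{proof}

\begin{theorem}
\label{T:codim2}
If both singular leaves have codimension two, $n \leq 7$ and $n + b_2(M) \leq 9$, then $M$ is rationally elliptic.
\end{theorem}

\begin{proof}
Some leaf has $d + b_2(\wt B) \leq 6$, by Proposition~\ref{P:nonorientable} if one of them is non-orientable and by Proposition~\ref{P:orientable} otherwise. Apply Corollary~\ref{C:criterion}.
\end{proof}

\section{Double disk bundles in dimension at most six}
\label{S:six}

In this range, a leaf of codimension greater than two is too small to cause any difficulty.

\begin{theorem}
\label{T:six}
If $n \leq 5$, or if $n = 6$ and $b_2(M) \leq 3$, then $M$ is rationally elliptic.
\end{theorem}

\begin{proof}
Since $d_\pm \leq n - 1 - \ell_\pm$, some leaf has $d \leq 3$ unless $n = 6$ and $\ell_- = \ell_+ = 1$. Corollary~\ref{C:criterion} covers the first possibility and Theorem~\ref{T:codim2} the second.
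\end{proof}

\section{Double disk bundles in dimension $7$}
\label{S:seven}

The one configuration still to be examined is that of a four-dimensional singular leaf in a $7$-manifold.

\begin{theorem}
\label{T:seven}
If $n = 7$ and $b_2(M) \leq 2$, then $M$ is rationally elliptic.
\end{theorem}

\begin{proof}
Suppose not. Corollary~\ref{C:criterion} gives $d_\pm \geq 4$, so $\ell_\pm \leq 2$, and by Theorem~\ref{T:codim2} it may be assumed that $\ell_+ = 2$. Then $d_+ = \dim B_+ = 4$, so the cyclic group $\pi_1(B_+)$ is finite. Being finitely covered by a closed, simply connected $4$-manifold, $B_+$ has positive Euler characteristic. Therefore
\[
\chi(\sph^{\ell_-}) \, \chi(B_-) = \chi(L) = 2 \, \chi(B_+) > 0 ,
\]
which forces $\ell_- = 2$. By Lemma~\ref{L:cover}(a), both leaves are simply connected $4$-manifolds, and $b_2(B_-) \geq 3$ by Corollary~\ref{C:criterion}.

The sequence \eqref{E:LES} now reads
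\[
0 \to H^2(M) \to H^2(B_-) \to H^0(B_+) \to H^3(M) \to H^3(B_-) = 0 .
\]
Since $b_2(M) \leq 2$, exactness yields $b_2(M) = 2$, $b_2(B_-) = 3$ and $H^3(M) = 0$. By Poincar\'e duality $H^4(M) = 0$, so all products of classes in $H^2(M)$ vanish. The image of $H^2(M)$ is thus an isotropic plane in the three-dimensional space $H^2(B_-)$. This is impossible, because the intersection form of $B_-$ is non-degenerate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The stated conditions are sufficient for rational ellipticity by Theorems~\ref{T:six} and \ref{T:seven}, and necessary by Lemma~\ref{L:necessary}.
\end{proof}

\end{document}
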